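\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\lep}{\le^+}
\newcommand{\gep}{\ge^+}
\newcommand{\uhr}[1]{\!\upharpoonright_{#1}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\n}{\noindent}

\begin{document}

\title[Plain versus prefix-free complexity]{How precisely do plain and prefix-free complexity determine each other?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solovay expressed the plain complexity $C$ and the prefix-free complexity $K$ in terms of each other, with an error of $O(\log\log n)$ for strings of length $n$. We show that his expression for $C$ is optimal in a strong sense: every algorithm that evaluates $K$ boundedly often, at arguments of its own choice, errs by $\Omega(\log\log n)$. The information in $C(x)$ that is missing from $x$ and $K(x)$ is $\log\log\log n+O(1)$ bits in the worst case. This answers the question of Nies and Stephan whether it is bounded.

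The other direction behaves differently. For each $j$, boundedly many values of $C$ determine $K$ up to the $j$ times iterated logarithm. Yet no formula in $C$, even with conditions, gives $K$ up to a constant.

We also answer the question that motivated Nies and Stephan: every $C$-trivial measure is $K$-trivial, although the corresponding statement for strings is false.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\n The information in a binary string $x$ is usually measured by its plain complexity $C(x)$ or by its prefix-free complexity $K(x)$. Each is defined up to an additive constant, and for strings of length $n$ they differ by $O(\log n)$. In 1975 Solovay~\cite{Solovay} found the finer relations
\begin{align}
C(x)&=K(x)-K(K(x))+O\bigl(K(K(K(x)))\bigr),\label{eq:SolC}\\
K(x)&=C(x)+C(C(x))+O\bigl(C(C(C(x)))\bigr).\label{eq:SolK}
\end{align}
Both error terms are $O(\log\log n)$. He also showed that the obvious way to add a further term to \eqref{eq:SolK} fails; see \cite[Chapter~4]{DH}. This leaves open whether some other expression does better, or is even exact up to a constant.

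Our starting point is a form of this problem due to Nies and Stephan~\cite{NS}. They average $C$ and $K$ over the strings of length $n$ according to a probability measure on Cantor space. They ask whether the slowest possible growth of the first average forces that of the second \cite[Question~8.2]{NS}. They show that it does if
\[
K\bigl(C(x)\mid x,K(x)\bigr)
\]
is bounded, and ask whether this is so \cite[Question~8.3]{NS}. As they report, a working group at a 2020 workshop of the American Institute of Mathematics took up this question, and a weaker version goes back to the thesis of Bauwens~\cite{BauwensThesis}. It was not even known whether a single partial computable function takes $(x,K(x))$ to $C(x)$.

We answer both questions, and find the best precision with which $C$ can be obtained from boundedly many values of $K$. We write $\log^{(j)}$ for the $j$ times iterated logarithm.

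\smallskip
\n\emph{From $K$ to $C$.} The main term of \eqref{eq:SolC} is computed by an algorithm that evaluates $K$ twice. We allow an arbitrary algorithm that evaluates $K$ a bounded number of times. It may choose the arguments adaptively, and there is no limit on their length or on its running time. Our main result (Theorems~\ref{thm:main} and~\ref{thm:consequences}) is that \emph{every such algorithm misses $C(x)$ by $\Omega(\log\log n)$ for some $x$ of length at most $n$}. So the worst-case order of the error in \eqref{eq:SolC} cannot be improved.

The lower bound extends to lists of guesses and to a slowly growing number of queries. Together with a matching upper bound, it yields
\[
\max_{|x|\le n}\ C\bigl(C(x)\mid x,K(x)\bigr)=\log\log\log n+O(1).
\]
In particular, the quantity considered by Nies and Stephan is unbounded. These results concern unconditional values of $K$. Conditional values carry more information, as Levin's equation \eqref{eq:Levin} below shows.

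\smallskip
\n\emph{From $C$ to $K$.} The similarity of \eqref{eq:SolC} and \eqref{eq:SolK} turns out to be misleading. For every $j$ there is an algorithm that evaluates $C$ boundedly often and finds $K(x)$ up to $O(\log^{(j)}|x|)$ (Theorem~\ref{thm:KfromC}). Still, no formula built from total computable functions and conditional plain complexity equals $K(x)+O(1)$ (Theorem~\ref{thm:noformula}). Thus neither of Solovay's relations can be replaced by an exact formula.

\smallskip
\n\emph{Trivial strings and trivial measures.} It follows from the main result that some strings $x$ of length $n$ satisfy $C(x)\le C(n)+O(1)$, while $K(x)-K(n)$ is as large as $\log^{(4)}n-O(1)$. This rules out the approach to measures proposed in~\cite{NS}. Nevertheless every $C$-trivial measure is $K$-trivial (Theorem~\ref{thm:measures}). The proof compares different lengths, and characterises the $C$-trivial measures along the way.

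\smallskip
\n\emph{Earlier work.} G\'acs~\cite{Gacs} showed that the complexity of $x$ can be hard to find from $x$ alone. Beigel et al.~\cite{Beigel} studied lists of candidates for it. Bauwens and Shen~\cite{BS14} gave game proofs of the sharp form of G\'acs' theorem, and of Solovay's result that maximal plain complexity does not imply maximal prefix-free complexity. Bauwens~\cite{Bauwens16} gave short proofs of \eqref{eq:SolC} and \eqref{eq:SolK}, along with further separations of $C$ and $K$.

Our main construction uses an idea from the games in~\cite{BS14}: raise weights geometrically, and start afresh once the opponent has overspent. Its treatment of discarded strings resembles the garbage accounting of the decanter method \cite[Section~5.4]{Nies}. The new ingredients are the use of several levels of plain complexity against one another, and a way of charging for changes in the answers to arbitrary queries.

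For background we refer to the books \cite{DH,Nies,SUV}.

\section{Queries and formulas}\label{s:prelim}

\n We fix optimal plain and prefix-free machines, and regard unconditional complexity as complexity with the empty condition. Numbers, tuples and finite functions are coded by strings in a computable way. We write $r\lep s$ for $r\le s+O(1)$, and similarly for $\gep$ and $=^+$. In estimates, $\log r$ stands for $\max(1,\log_2r)$.

We use the following standard facts \cite{DH,SUV}. Fewer than $2^{k+1}$ strings $x$ satisfy $C(x\mid v)\le k$. We have $\sum_x2^{-K(x\mid v)}\le1$ and $C(x)\lep K(x)\lep C(x)+K(C(x))$. The \emph{coding theorem} says that if $a(x\mid v)\ge0$ is lower semicomputable and $\sum_xa(x\mid v)\le1$ for each $v$, then $a(x\mid v)=O(2^{-K(x\mid v)})$. Symmetry of information and Levin's equation state that
\begin{align}
K(x,w)&=^+K(w)+K(x\mid w,K(w)),\label{eq:sym}\\
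C(x)&=^+K(x\mid C(x)).\label{eq:Levin}
\end{align}
By G\'acs' theorem~\cite{Gacs}, $K(K(x)\mid x)$ is unbounded.

By $C_s$ and $K_s$ we denote computable approximations to $C$ and $K$ that take values in $\mathbb N$ and are nonincreasing in $s$.

\begin{definition}
An \emph{algorithm with oracle} $F$ may, during its computation, name a string $y$ and receive the number $F(y)$. This is called a \emph{query}. The algorithm need not halt if it is given false answers.

A \emph{guessing algorithm} first makes its queries and declares that it has finished. It then computes, in parallel, a sequence of numbers $g_1,g_2,\dots$, any of which may be undefined. It is \emph{$(q,L,E)$-successful on $x$} if, with input $x$ and oracle $K$, it finishes after at most $q$ queries and $|g_i-C(x)|<E$ for some $i\le L$.
\end{definition}

\n An ordinary algorithm can be viewed as a guessing algorithm whose only guess is its output.

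\begin{definition}
A \emph{formula in $C$ of depth $d$} is an algorithm that on each input $x$ names $d$ pairs $(y,v)$ in succession, receives a number for each, and then outputs a number. It has to do so \emph{whatever numbers it receives}. Its \emph{value} at $x$ is its output when each answer is $C(y\mid v)$.
\end{definition}

\n Every term built from $x$, total computable functions and $C(\cdot\mid\cdot)$ gives such a formula.

\section{Solovay's expression for $C$ is optimal}\label{s:CfromK}

\n We begin with the upper bound. The precision of \eqref{eq:SolC} can be reached with a single query.

\begin{proposition}\label{prop:onequery}
From $x$ and $K(x)$ one can compute a number $u$ such that $C(x)=u+O(\log\log|x|)$.
\end{proposition}

\begin{proof}
Let $m=K(x)$. Enumerate the strings that have a prefix-free description of length $m$. Suppose that $x$ is the $i$-th, and let $u=\lfloor\log_2i\rfloor$.

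If $N_m$ is the number of these strings, then $\sum_mN_m2^{-m}\le1$. So $u\lep m-K(m)$ by the coding theorem. Since $|C(x)-m|=O(\log m)$, we have $K(C(x))\le K(m)+O(\log\log m)$. Hence
\[
C(x)\gep m-K(C(x))\ge u-O(\log\log m).
\]
On the other hand, $m$ and $i$ determine $x$, so $0\le m-u\le O(\log m)$. A self-delimiting code for $m-u$, followed by the binary expansion of $i$, is a plain description of $x$. So $C(x)\le u+O(\log\log m)$. Finally, $m\lep2|x|$.
\end{proof}

\begin{theorem}\label{thm:main}
For every guessing algorithm there is a constant $\gamma$ with the following property. If $q,L,E,n$ are positive integers and
\[
2^{\gamma q\log q}\cdot L\cdot E\le\log\log n,
\]
then there is a string of length at most $n$ on which the algorithm is not $(q,L,E)$-successful.
\end{theorem}

The idea is to lower the plain complexity of a batch of strings in many steps. If the algorithm is to keep up, the answers to its queries have to change often. This uses up much more weight of the prefix-free machine than we spend. The plain machine can interfere by compressing the batch ahead of us, but it has room to do so only a limited number of times. After each interference we take a new batch and double the weights, so that our earlier losses are small compared with the final gain.

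\begin{proof}
We enumerate sets of strings $V_\ell$ with $|V_\ell|\le2^\ell$. We also approximate from below a function $a\ge0$ on strings with $\sum_ya(y)\le1$. From an index for such a construction one can compute a constant $c\in\mathbb N$ with
\begin{equation}\label{eq:coding}
C(x)\le\ell+c\ \text{ for all }x\in V_\ell,\qquad 2^{-K(y)}\ge2^{-c}a(y)\ \text{ for all }y.
\end{equation}
Our construction has a parameter $c$, and we will verify the bounds on $V_\ell$ and $a$ for every value of it. By the recursion theorem we may then choose $c$ so that \eqref{eq:coding} holds.

\smallskip
\n\emph{Parameters.} We run one \emph{process} for each triple $(q,L,E)$, all in parallel. Let $t\ge2$ be least such that
\begin{equation}\label{eq:t}
2^t\ge2^{c+q+4}\,t^q,
\end{equation}
and put
\[
T=t^q,\qquad r=4LT,\qquad g=2E+c+3,\qquad D=rg.
\]
For fixed $c$ we have $t=O(q\log q)$, so $D\le2^{O(q\log q)}LE$.

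A process works in \emph{rounds} $j=1,2,\dots$. Each round of each process is given an interval of integers $(k,k+D]$, and these intervals are pairwise disjoint. To assign them, list the quadruples $(q,L,E,j)$ in order of increasing $\max(D,j)$ and use consecutive intervals, starting from $k=0$. Since $q,L,E\le D$, this ensures that
\begin{equation}\label{eq:length}
k+D\le\max(D,j)^5.
\end{equation}

\smallskip
\n\emph{Inspecting a string.} Each string $x$ handled by a process has a weight $w(x)>0$, specified below. A \emph{node} for $x$ is a sequence of fewer than $q$ answers after which the algorithm, on input $x$, makes a further query $y$.

To \emph{inspect} $x$, we repeatedly run the algorithm on $x$ for $s$ steps with oracle $K_s$, where $s$ is the current stage. We break off a run if it attempts more than $q$ queries. Suppose a run reaches a node that no earlier run on $x$ has reached, counting also earlier inspections. Then we \emph{mark} the node as follows.
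\begin{itemize}
\item Add $w(x)$ to $a(y)$, and let $\alpha$ be the resulting value of $a(y)$.
\item Wait for a stage $s$ with $2^{-K_s(y)}\ge2^{-c}\alpha$. Record $K_s(y)$ as the \emph{initial value} of the node, and start a new run.
\end{itemize}
The inspection ends as soon as one of the following happens.
\begin{itemize}
\item The answer at a marked node is at least $t$ below its initial value. We then call $x$ \emph{paid}, and never inspect it again.
\item A run finishes its queries, and one of its first $L$ guesses is at distance less than $E$ from $C_s(x)$. We then say that $x$ \emph{shows} the value $C_s(x)$.
\end{itemize}

\begin{claim}\label{cl:inspect}
\begin{enumerate}[\rm(a)]
\item At most $T$ nodes are marked for $x$.
\item There is a set of at most $LT$ numbers such that each value shown by $x$ is at distance less than $E$ from one of them.
\item For fixed $q$, the paid strings of all processes $(q,L,E)$ have total weight at most $2^{c-t}$.
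\end{enumerate}
\end{claim}

Until $x$ is paid, a marked node has at most $t$ possible answers. So at most $1+t+\dots+t^{q-1}\le T$ nodes are marked. Likewise at most $T$ complete sequences of answers occur, and each yields at most $L$ relevant guesses. This gives (a) and (b).

For (c), associate with each paid string the mark that caused the payment. If this mark concerns the query $y$ and produced the value $\alpha$, then $2^{-K(y)}\ge2^{t-c}\alpha$. Consider finitely many such marks for the same $y$. The weights they added sum to at most the value $\alpha$ of the latest of them, and hence to at most $2^{c-t}2^{-K(y)}$. Summing over $y$ verifies the claim.

\smallskip
\n\emph{A round.} Let $(k,k+D]$ be the interval of the round. Split the strings of length $k+D$ into \emph{batches} $B_0,\dots,B_{2^D-1}$ of $2^k$ strings each. Put
\[
W_b=2^{\,b-2^{D+1}},\qquad w(x)=2^{-k}W_b\ \text{ for }x\in B_b,
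\]
and let $\ell_i=k+(r+1-i)g$ for $1\le i\le r$. These numbers lie in the interval of the round.

We start with $B_0$. The current batch goes through steps $i=1,\dots,r$. At step $i$ we do the following.
\begin{enumerate}[(1)]
\item Enumerate the batch into $V_{\ell_i}$, and wait until $C_s(x)\le\ell_i+c$ for all its members.
\item Inspect, one after another, the members that are not yet paid. Call a member \emph{low at step $i$} if it now shows a value at most $\ell_i-3$.
\item If at least half of the batch is low at step $i$, \emph{discard} the batch and begin with step~1 for the next batch.
\end{enumerate}
If a batch gets through all $r$ steps without being discarded, the round is \emph{completed}, and the process begins its next round.

\begin{claim}\label{cl:room}
The round does not run out of batches, and $|V_{\ell_i}|\le2^{\ell_i}$ for each $i$.
\end{claim}

A batch that reaches step $i$ and is discarded, then or later, contains at least $2^{k-1}$ strings of plain complexity at most $\ell_i-3$. There are fewer than $2^{\ell_i-2}$ such strings altogether. So there are fewer than $2^{\ell_i-k-1}$ such batches. For $i=1$ this shows that fewer than $2^{D-1}$ batches are discarded.

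At any time, $V_{\ell_i}$ consists of such batches and at most one other. So its size is at most $2^{\ell_i-1}+2^k\le2^{\ell_i}$. No other round uses this set, which verifies the claim.

\begin{claim}\label{cl:paid}
If the round is completed with the batch $B_b$, then the paid members of $B_b$ have total weight more than $W_b/4$.
\end{claim}

Let $x\in B_b$ be a string that is never paid. It shows a value at every step. If it is not low at step $i$, the value shown there exceeds $\ell_i-3$. Every value shown at a later step is at most
\[
\ell_i-g+c=\ell_i-3-2E.
\]
So the values that $x$ shows at the steps where it is not low are more than $2E$ apart. By Claim~\ref{cl:inspect}(b), there are at most $LT=r/4$ such steps.

At each of the $r$ steps, more than half of the batch is not low. If $P$ members are paid, it follows that $rP+2^kr/4>2^kr/2$. Thus $P>2^k/4$, as claimed.

\begin{claim}\label{cl:weight}
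At all times, $\sum_ya(y)\le1$.
\end{claim}

By Claim~\ref{cl:inspect}(a), a round whose latest batch is $B_b$ has added at most $T(W_0+\dots+W_b)<2TW_b$ to this sum. If the round is completed, this is less than $8T$ times the weight of its paid strings. By Claim~\ref{cl:inspect}(c) and \eqref{eq:t}, the completed rounds of all processes with a given $q$ have therefore added at most $8T\,2^{c-t}\le2^{-q-1}$. Summing over $q\ge1$ gives at most $1/2$.

Each process has at most one round in progress. It has added at most $2T\,2^{-2^D}$, because $b<2^D$. Since
\[
2^D\ge D\ge8TLE\ge4T+q+L+E,
\]
this amount is at most $2^{-q-L-E}/8$. Summing over all processes gives at most $1/8$, which verifies the claim.

\smallskip
\n\emph{Conclusion of the proof.} None of the claims used \eqref{eq:coding}. So we may now fix $c$ such that \eqref{eq:coding} holds. Then the waiting in (1) always ends, and so does the waiting when a node is marked.

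Consider the process $(q,L,E)$. Each of its completed rounds has paid strings of total weight more than $W_0/4$. By Claim~\ref{cl:inspect}(c) and \eqref{eq:t}, it completes fewer than $1/W_0=2^{2^{D+1}}$ rounds. So some round $j\le2^{2^{D+1}}$ never ends. A round has finitely many batches and steps, so the inspection of some string $x$ in this round never ends.

The algorithm is not $(q,L,E)$-successful on $x$. Otherwise, for all large $s$ the run with oracle $K_s$ would follow the true computation and produce a guess close to $C_s(x)=C(x)$. As only finitely many nodes are marked for $x$, the inspection would end.

By \eqref{eq:length}, we have $\log\log|x|\le D+4$. For a suitable $\gamma$ independent of $q,L,E$, this is at most $2^{\gamma q\log q}LE$. So $|x|\le n$.
\end{proof}

\begin{theorem}\label{thm:consequences}
\begin{enumerate}[\rm(a)]
\item Suppose an algorithm with oracle $K$ halts on all inputs and makes a bounded number of queries. There is $\varepsilon>0$ such that, for all large $n$, its output differs from $C(x)$ by at least $\varepsilon\log\log n$ for some $x$ of length at most $n$.
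\item An algorithm with oracle $K$ that computes $C(x)$ up to a constant makes $\Omega(\log^{(3)}n/\log^{(4)}n)$ queries on some input of length at most $n$.
\item We have $\max_{|x|\le n}C\bigl(C(x)\mid x,K(x)\bigr)=\log^{(3)}n+O(1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), apply Theorem~\ref{thm:main} with $q$ fixed, $L=1$, and $E$ as large as possible. For (b), apply it with $E$ fixed, $L=1$, and $q$ as large as possible.

The upper bound in (c) follows from Proposition~\ref{prop:onequery}, since it suffices to describe $C(x)-u$. For the lower bound, consider the guessing algorithm that asks for $K(x)$. Its $i$-th guess is the output of the optimal plain machine on the $i$-th string, with condition $\seq{x,K(x)}$. Take $q=E=1$ and $L=2^d$, where $d=\lfloor\log^{(3)}n-\gamma\rfloor$ and $n$ is large. If the algorithm is not successful on $x$, then $C(C(x)\mid x,K(x))\ge d$.
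\end{proof}

\section{Solovay's expression for $K$ can be improved}\label{s:KfromC}

\n We show that the analog of Theorem~\ref{thm:consequences}(a) fails when $C$ and $K$ are exchanged. The reason is that one unconditional value of $C$ gives access to a conditional complexity. The following lemma is in essence the counting step in the additivity theorem of Bauwens and Shen~\cite{BS13}.

\begin{lemma}\label{lem:index}
From $x$, $w$ and $\ell=C(x,w)$ one can compute a number $u\le\ell$ such that
\[
K(x\mid w,\ell,u)\lep u\lep K(x\mid w,\ell).
\]
\end{lemma}

\begin{proof}
Enumerate the set $S_{w,\ell}=\{x'\colon C(x',w)\le\ell\}$. Suppose that $x$ is its $i$-th element, and let $u=\lfloor\log_2i\rfloor$. The first inequality is clear.

For each $\ell$ we have $\sum_w2^{-\ell-1}|S_{w,\ell}|\le1$. So $K(w\mid\ell)\lep\ell-u$ by the coding theorem. By \eqref{eq:Levin},
\[
\ell\lep K(x,w\mid\ell)\lep K(w\mid\ell)+K(x\mid w,\ell)\lep\ell-u+K(x\mid w,\ell).\qedhere
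\]
\end{proof}

\begin{theorem}\label{thm:KfromC}
For every $j\ge1$ there is an algorithm with oracle $C$ that makes a bounded number of queries and computes $K(x)$ up to $O(\log^{(j)}|x|)$.
\end{theorem}

\begin{proof}
For $j=1$, output $C(x)$. Now let $j\ge2$, and let $\kappa$ be the function computed by the algorithm for $j-1$. Let $x$ have length $n$. All implicit constants may depend on $j$.

We first find a short string $w$ for which we can estimate $K(x,w)$. For any $w$, let $\ell(w)$ and $u(w)$ be the numbers in Lemma~\ref{lem:index}. Let $w_1$ be the empty string, and put
\[
w_{i+1}=\seq{w_i,\ell(w_i),u(w_i),\kappa(w_i)}\qquad(1\le i<j).
\]
These strings have length $O(\log n)$. So $|\kappa(w_i)-K(w_i)|\le\eta$ for some $\eta=O(\log^{(j)}n)$. Let
\[
\delta_i=K\bigl(\ell(w_i),u(w_i),\kappa(w_i)\mid w_i\bigr).
\]
Then $\delta_1=O(\log n)$, and by the lemma
\begin{equation}\label{eq:u}
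u(w_i)\lep K(x\mid w_i)\lep u(w_i)+\delta_i.
\end{equation}

The string $w_{i+1}$ determines $w_i$, and $K(w_{i+1}\mid w_i)\lep\delta_i$. So passing from $w_i$ to $w_{i+1}$ changes each of $K(w)$, $C(x,w)$ and $K(x\mid w)$ by $O(\delta_i+1)$. By \eqref{eq:u}, it changes each of $\ell(w)$, $u(w)$ and $\kappa(w)$ by $O(\delta_i+\delta_{i+1}+\eta+1)$. The old values of these three numbers are part of $w_{i+1}$, so the new ones can be described by the differences. Hence
\[
\delta_{i+1}=O\bigl(\log(\delta_i+\delta_{i+1}+\eta)\bigr),
\]
and therefore $\delta_{i+1}=O(\log(\delta_i+\eta))$. By induction, $\delta_j=O(\log^{(j)}n)$.

Let $w=w_j$ and $F=\kappa(w)+u(w)$. Since $K(K(w)\mid w)\le\delta_j+O(\log\eta)$, equations \eqref{eq:sym} and \eqref{eq:u} give
\[
F=K(x,w)+O(\log^{(j)}n).
\]
We have computed $F$ with a bounded number of queries.

It remains to remove $w$. Find a stage $s$ at which $C_s$ agrees with all the answers received, and output $\min(F,K_s(x))$. Since $K(x)\lep K(x,w)$, the output is at least $K(x)-O(\log^{(j)}n)$. If $K_s(x)=K(x)$, the output is at most $K(x)$ and we are done.

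Otherwise, from a shortest prefix-free description of $x$ we can compute $x$ and the first stage $s'$ with $K_{s'}(x)=K(x)$. As $s'>s$, the algorithm finds the same string $w$ when it uses $C_{s'}$ as its oracle. So $K(x,w)\lep K(x)$, and the output is at most $K(x)+O(\log^{(j)}n)$.
\end{proof}

\section{No formula in $C$ expresses $K$ exactly}\label{s:noformula}

\n In this section we allow conditional queries, but require that the algorithms are formulas in the sense of Section~\ref{s:prelim}.

\begin{theorem}\label{thm:noformula}
Given finitely many formulas in $C$, there are infinitely many strings $x$ at which none of them has the value $K(x)$. In particular, no formula in $C$ has the value $K(x)+O(1)$ at every $x$.
\end{theorem}

The second statement follows from the first by adding constants to the formula. To prove the first, we replace single inputs by large pools of inputs. For a typical member of a pool the first answer is predictable, while its prefix-free complexity still reveals that of the pool. This allows us to eliminate one query.

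Call finitely many functions \emph{separated} on a set $P$ if each is constant or injective on $P$, and any two of them either agree on $P$ or map $P$ to disjoint sets.

\begin{fact}\label{fa:separate}
Given finitely many functions on an infinite set, and a finite set $Q$, there is an infinite subset on which the functions are separated and the injective ones take no value in $Q$.
\end{fact}

\begin{proof}
Pass to an infinite subset on which each function is constant or injective, and any two agree everywhere or nowhere. Then choose points one at a time. At each new point, require the injective functions to avoid $Q$, the constant values, and all values taken at earlier points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noformula}]
Suppose that $\Phi_1,\dots,\Phi_m$ are formulas of depth $d$ such that, for all but finitely many $x$, one of them has the value $K(x)$. Choose such a family with $d$ least. Then $d>0$ by G\'acs' theorem.

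A \emph{history of level $j\le d$} is a tuple $h=(i,a_1,\dots,a_j)$, consisting of the index of a formula and $j$ answers. We write $|h|$ for the length of its code. If $j<d$, let $(y_h(x),v_h(x))$ be the next query of $\Phi_i$ on input $x$ after these answers. If $j=d$, let $o_h(x)$ be its output. All these functions are total and uniformly computable.

A computable function on an infinite computable set is constant or injective on some infinite computable subset. So we can fix an infinite computable set $S$ on which each $y_h$ and $v_h$ of level $0$ is constant or injective.

\smallskip
\n\emph{The pools.} By recursion on $z\in\mathbb N$ we compute numbers $k_z\ge1$, pairwise disjoint sets $P_z\subseteq S$ of size $2^{k_z}$, and finite sets $H_z$ of histories. They satisfy the following conditions.
\begin{enumerate}[(P1)]
\item $H_z$ is generated from the histories of level $0$ by the following rule. If $h\in H_z$ has level less than $d$, then its extensions by the answers $a\le k_z+z+|h|+\lambda_h$ are in $H_z$. Here $\lambda_h$ is the length of the value of $y_h$ if $y_h$ is constant on $P_z$, and $\lambda_h=0$ otherwise.
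\item The functions $y_h$ and $v_h$, for $h\in H_z$ of level less than $d$, are separated on $P_z$. The injective ones take none of the values taken by the corresponding functions on earlier pools.
\item If $h\in H_z$ has level $d$, then $\min(o_h,k_z+z)$ is constant on $P_z$.
\end{enumerate}
We put $k_0=1$ and $k_{z+1}=k_z+z+1+\max_{h\in H_z}|h|$.

A suitable $P_z$ exists. Apply Fact~\ref{fa:separate} level by level, then the pigeonhole principle to obtain (P3), and choose $2^{k_z}$ new points from the resulting infinite set. The conditions are decidable for a finite set, so $P_z$ can be found by search.

\smallskip
\n\emph{Typical answers.} Let $h\in H_z$ have level less than $d$. Let $f$ and $g$ be the restrictions of $y_h$ and $v_h$ to $P_z$, viewed as finite tables. They are computable from $z$ and $h$, so $C(f\mid z,g)\lep|h|$. Define the \emph{predicted answer} by
\[
\pi_h=\begin{cases}
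C(f\mid z,g)&\text{if $g$ is injective},\\
k_z+C(f\mid z,g)&\text{if $g$ is constant and $f$ is injective},\\
C(y\mid v)&\text{if $f$ and $g$ are constant, with values $y$ and $v$}.
\end{cases}
\]

\begin{claim}\label{cl:typical}
There is a constant $c_0$ such that for all $e\ge1$, all large $z$, and each such $h$, each of the inequalities
\[
|C(f(x)\mid g(x))-\pi_h|\le2e+c_0,\qquad|K(x)-K(z)-k_z|\le2e+c_0
\]
holds for all but a fraction $2^{-e}$ of the strings $x\in P_z$.
\end{claim}

Suppose first that $g$ is injective. By (P2), from $g(x)$ we can compute $z$, $x$ and the table $g$. So $C(f(x)\mid g(x))\lep\pi_h$.

For the lower bound, suppose that $C(f(x)\mid g(x))\le a$ for more than a fraction $2^{-e}$ of the pool. Distinct tables among those in (P2) differ at every point. So fewer than $2^{a+1+e}$ of them have this property in place of $f$. They can be enumerated from $z,g,a,e$. A self-delimiting code for $e$, followed by an index of exactly $a+1+e$ bits, shows that $C(f\mid z,g)\lep a+2e$.

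Next suppose that $g$ has the constant value $v$ and $f$ is injective. Describe $f(x)$ by a shortest description of $f$ given $z,g$, followed by the $k_z$-bit index of $x$ in $P_z$. For large $z$ the total length lies in $[k_z,k_{z+1})$, so it determines $z$. Together with $v$ it determines $g$. Hence $C(f(x)\mid v)\lep\pi_h$.

For the lower bound, suppose that $C(f(x)\mid v)\le k_z+a$ for more than a fraction $2^{-e}$ of the pool. By counting, $a+1+e>0$. Distinct injective tables have disjoint ranges, so fewer than $2^{a+1+e}$ of them have this property. As before, $C(f\mid z,g)\lep a+2e$.

If both $f$ and $g$ are constant, there is nothing to show.

Finally, $K(x)\lep K(z)+k_z$ for all $x\in P_z$. By the coding theorem, $\sum_{x\in P_z}2^{-K(x)}=O(2^{-K(z)})$. So $K(x)\gep K(z)+k_z-e$ outside a fraction $2^{-e}$ of the pool. This verifies the claim.

\smallskip
\n\emph{Eliminating the first query.} Fix $e$ so large that, with $b=2e+c_0$,
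\[
\bigl(md(2b+1)^d+1\bigr)2^{-e}<1.
\]
Call a history \emph{near} if each of its answers is within $b$ of the answer predicted at that point. If $z$ is large, then by (P1) and induction on the level, all near histories lie in $H_z$. At most $md(2b+1)^d$ of them have level less than $d$. So some $x\in P_z$ satisfies the first inequality of the claim for all of these, as well as the second inequality.

The true history of each $\Phi_i$ on this $x$ is near. For large $z$ one of the formulas has the value $K(x)$, and $K(x)<k_z+z$. So there is a near history of level $d$ whose constant value in (P3) is within $b$ of $K(z)+k_z$.

Now consider a history $h$ of level $0$. If $y_h$ and $v_h$ are both constant on $S$, then $\pi_h$ does not depend on $z$. Otherwise $C(f\mid z,g)=O(1)$. So the first answer of a near history has the form $a$ or $k_z+a$, where $a$ lies in a fixed finite set of integers.

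Choose an index $i$, one of these forms for the first answer, and $d$ offsets in $[-b,b]$. These data determine the following formula on input $z$. It computes $P_z$ and $H_z$, and uses the chosen first answer. For each of the remaining $d-1$ answers, it finds the predicted answer by one query and adds the next offset. It outputs the constant value in (P3), minus $k_z$, plus the last offset. If the history leaves $H_z$ or the result is negative, it completes its queries in some fixed way and outputs~$0$.

We obtain finitely many formulas of depth $d-1$. For each large $z$, one of them has the value $K(z)$. This contradicts the choice of~$d$.
\end{proof}

\section{$C$- and $K$-triviality for strings and measures}\label{s:trivial}

\n Up to a constant, $C(n)$ and $K(n)$ are the least possible complexities of a string of length $n$. Nies and Stephan \cite[Proposition~5.8]{NS} consider three equivalent conditions. One is that $K(C(n)\mid n,K(n))$ is bounded. Another is that, for strings $x$ of length $n$, a bound on $C(x)-C(n)$ implies a bound on $K(x)-K(n)$. By Theorem~\ref{thm:consequences}(c), these conditions are false. We can also say by how much the second one fails.

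\begin{proposition}\label{prop:strings}
There is a constant $c$ such that for each large $N$, some string $x$ of length $n\le N$ satisfies
\[
C(x)\le C(n)+c\quad\text{and}\quad K(x)\ge K(n)+\log^{(4)}N-c.
\]
Conversely, for strings $x$ of length $n$ with $C(x)\lep C(n)$, we have
\[
K(x)\le K(n)+\log^{(4)}n+O(\log^{(5)}n).
\]
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:consequences}(c) to binary expansions of numbers. We obtain $n\le N$ with $K(C(n)\mid n,K(n))\gep\log^{(4)}N$. If $N$ is large then so is $n$, and hence $C(n)<n$.

As in~\cite{NS}, let $x$ be the string of length $n$ whose only $1$ is at position $C(n)$. A shortest plain description of $n$ determines $x$, so $C(x)\lep C(n)$. By \eqref{eq:sym},
\[
K(x)=^+K(n,C(n))=^+K(n)+K(C(n)\mid n,K(n)).
\]

For the converse, $C(x)\lep C(n)$ implies $K(x\mid n,C(n))=O(1)$ by a counting argument of Chaitin~\cite{Chaitin}; see \cite[Fact~5.6]{NS}. So $K(x)\lep K(n,C(n))$, and we can apply the upper bound in Theorem~\ref{thm:consequences}(c).
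\end{proof}

Let $\mu$ be a probability measure on Cantor space, and let $\mu[x]$ be the measure of the set of sequences extending $x$. Following~\cite{NS}, put
\[
C(\mu\uhr n)=\sum_{|x|=n}\mu[x]\,C(x).
\]
Define $K(\mu\uhr n)$ and $K(\mu\uhr n\mid n)$ in the same way from $K(x)$ and $K(x\mid n)$. The measure is \emph{$C$-trivial} if $C(\mu\uhr n)\lep C(n)$, and \emph{$K$-trivial} if $K(\mu\uhr n)\lep K(n)$.

By Proposition~\ref{prop:strings}, these notions cannot be compared by looking at one length at a time. We use instead the bound on $C$ at exponentially larger lengths, as in Chaitin's proof~\cite{Chaitin} that $C$-trivial sequences are computable.

\begin{theorem}\label{thm:measures}
A measure $\mu$ is $C$-trivial if and only if $K(\mu\uhr n\mid n)$ is bounded. In particular, every $C$-trivial measure is $K$-trivial.
\end{theorem}

\begin{proof}
For $x$ of length $n$ we have
\[
C(x)\lep C(n)+2K(x\mid n)\quad\text{and}\quad K(x)\lep K(n)+K(x\mid n).
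\]
Taking averages, a bound on $K(\mu\uhr n\mid n)$ implies both kinds of triviality.

Now suppose that $C(\mu\uhr m)\le C(m)+b$ for all $m$. Fix $n\ge1$, and let $m$ range over $[2^n,2^{n+1})$. There is an absolute constant $c$ such that $C(m)\le n+c$, and $C(m)\le C(y)+c$ for all $y$ of length $m$. Hence
\begin{equation}\label{eq:average}
\sum_{|y|=m}\mu[y]\max(C(y)-n,0)\le\sum_{|y|=m}\mu[y]\bigl(C(y)-C(m)+c\bigr)\le b+c.
\end{equation}

For $x$ of length $n$, let $e(x)$ be the least $e\ge0$ such that, for at least half of the lengths $m$, some extension $y$ of $x$ of length $m$ satisfies $C(y)\le n+e$. Each $x$ with $e(x)\le e$ accounts for at least $2^{n-1}$ strings of complexity at most $n+e$. So there are fewer than $2^{e+2}$ such $x$. They can be enumerated from $n$ and $e$, and therefore $K(x\mid n)\lep2e(x)$.

If $e(x)\ge1$, then for more than half of the lengths $m$, every extension $y$ of $x$ of length $m$ satisfies $C(y)\ge n+e(x)$. Averaging \eqref{eq:average} over $m$, we obtain
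\[
\frac12\sum_{|x|=n}\mu[x]\,e(x)\le b+c.
\]
So $K(\mu\uhr n\mid n)\lep4(b+c)$, independently of $n$.
\end{proof}

\section{Conclusions and open questions}

\n With boundedly many unconditional queries, $K$ determines $C$ up to $\Theta(\log\log n)$ and no better, while $C$ determines $K$ up to any iterated logarithm. For the questions of Nies and Stephan, this means that $K(C(n)\mid n,K(n))$ is unbounded. The statement on measures that they hoped to derive from a bound is true all the same.

The algorithms in Theorem~\ref{thm:KfromC} wait for enumerations, so they may diverge when given false answers. The proof of Theorem~\ref{thm:noformula} does not apply to such algorithms, because the search for the pools relies on totality.

\begin{question}
Is there an algorithm with oracle $C$, possibly divergent on false answers, that computes $K(x)$ up to a constant with a bounded number of queries?
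\end{question}

The bound in Theorem~\ref{thm:main} does not extend to conditional queries. By \eqref{eq:Levin}, we have $|K(x\mid k)-C(x)|=O(\log|k-C(x)|)$. So starting from $k=|x|$ and iterating $k\mapsto K(x\mid k)$ a total of $j$ times gives $C(x)$ up to $O(\log^{(j)}|x|)$.

\begin{question}
Can $C(x)$ be computed up to a constant from boundedly many values of conditional prefix-free complexity?
\end{question}

\end{document}
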